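\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}

\title{No dichotomy for finding an induced subdivision\\ in an oriented graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, Havet and Trotignon asked for a dichotomy between the digraphs $D$ whose induced subdivisions can be detected in oriented graphs in polynomial time and those for which this is NP-complete. We show that, under standard complexity assumptions, there is no such dichotomy, even when $D$ is a path. For every antidirected path with at least eleven arcs, the problem can be solved in time $2^{O(n^\eps)}$ for every $\eps>0$, but not in polynomial time unless $\mathrm{FPT}=\mathrm{W[1]}$. The lower bound holds for all oriented paths with at least eleven blocks and all oriented cycles with at least eight blocks.
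\end{abstract}

\section{Introduction}

The difficulty of detecting an induced subdivision of a fixed graph $H$ varies greatly with $H$. Polynomial-time algorithms are known for $K_{2,3}$~\cite{CS}, for $K_4$~\cite{Le} and for disjoint unions of triangles~\cite{NSS}. The problem is NP-complete for $K_5$~\cite{LLMT} and for some subcubic graphs~\cite{ABPT}. Bang-Jensen, Havet and Trotignon~\cite{BHT} started the corresponding study for digraphs. Here a \emph{subdivision} of $D$, or \emph{$D$-subdivision}, replaces the arcs of $D$ by directed paths, and an \emph{oriented graph} is a simple digraph without directed $2$-cycles. We keep their notation.

\medskip
\noindent{\sc Problem} $\Pi'_D$\\
\underline{Input}: An oriented graph $G$ on $n$ vertices.\\
\underline{Question}: Is some induced subdigraph of $G$ a subdivision of $D$?
\medskip

They found polynomial cases, such as the two tournaments of order $3$, and NP-complete cases, such as the directed cycles of length at least $4$. They then asked for a full dichotomy between the two behaviours, and singled out oriented paths and oriented cycles as the next cases to settle.

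A \emph{block} of an oriented path or cycle is a maximal directed subpath. A path is \emph{antidirected} if all its blocks are single arcs, and $A_k$ denotes any antidirected path with $k$ arcs. So $\Pi'_{A_k}$ essentially asks for an induced path that changes direction $k-1$ times. It is polynomial-time solvable for $k\le4$~\cite{BHT}. To our knowledge, no result has appeared for any $k\ge5$.

We show that these problems lie outside both sides of the expected dichotomy when $k$ is large. A \emph{node} of a digraph is a vertex of in-degree or out-degree at least $2$. Subdividing arcs does not change the set of nodes. An oriented path with $b$ blocks has $b-1$ nodes, and a non-directed oriented cycle with $b$ blocks has $b$ nodes.

\begin{theorem}\label{lower}
Let $D$ be one of the following:
\begin{itemize}
\item[(a)] an oriented path with at least $11$ blocks;
\item[(b)] an oriented cycle with at least $8$ blocks;
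\item[(c)] a connected oriented graph of maximum degree $\Delta$ with more than $4\Delta^4$ nodes.
\end{itemize}
If $\Pi'_D$ is polynomial-time solvable, then $\mathrm{FPT}=\mathrm{W[1]}$, and $3$-colourability of $m$-vertex graphs can be decided in time $2^{O(\sqrt m)}$.
\end{theorem}

\begin{theorem}\label{upper}
For every $k\ge1$ and every $\eps>0$, $\Pi'_{A_k}$ can be solved in deterministic time $2^{O(n^\eps)}$.
\end{theorem}

Let SUBEXP be the class of problems solvable in time $2^{O(n^\eps)}$ for every $\eps>0$. It is closed under polynomial-time reductions, so we obtain our main result.

\begin{corollary}\label{main}
Let $k\ge11$. If $\mathrm{FPT}\ne\mathrm{W[1]}$ and $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, then $\Pi'_{A_k}$ is neither polynomial-time solvable nor NP-complete. The same holds under the single assumption that $3$-colourability cannot be decided in time $2^{O(\sqrt m)}$.
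\end{corollary}

Some assumption is needed, since the dichotomy is trivial if $\mathrm P=\mathrm{NP}$. We do not need the Exponential Time Hypothesis. The absence of $2$-cycles is essential: if they are allowed in the input, the problem is NP-complete for every $k\ge3$~\cite{BHT}.

Theorem~\ref{lower} is proved in Section~\ref{sec:hard} by a reduction from {\sc Clique}. Its layout comes from the graphs of logarithmic treewidth of Bonamy et al.~\cite{BBD}, called occultations in~\cite{ACHS}. As in~\cite{ABPT,BC}, complete multipartite graphs keep distant choices consistent.

Most of the work goes into Theorem~\ref{upper}. The obstacle is to find several directed paths with no arcs between them, which is NP-complete already for two paths with prescribed ends in an acyclic digraph~\cite{Kob}. In Section~\ref{sec:cover} we show that if induced paths have boundedly many nodes, then any two such directed paths are separated by one of subexponentially many pairs of vertex sets. This notion is modelled on the clique--stable set separation of Yannakakis~\cite{Yan}. It plays the role that a bound on the number of induced paths plays in~\cite{NSS}; in our setting that number can be exponential. The algorithm is derived in Section~\ref{sec:algo}, and Section~\ref{sec:remarks} lists what remains open.

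Logarithms are in base $2$. Adjacency and connectivity refer to the underlying graph. Two sets of vertices \emph{touch} if they intersect or are joined by an arc, and are \emph{anticomplete} otherwise. We use the same words for paths and for single vertices.

\section{Hardness results for oriented graphs}\label{sec:hard}

\begin{theorem}\label{reduction}
Fix $D$ as in Theorem~\ref{lower}. Given a graph $F$ on $N$ vertices and an integer $d\ge2$, one can build, in time polynomial in $2^dN$, an oriented graph $G$ that contains an induced $D$-subdivision if and only if $F$ has a clique of size $d$.
\end{theorem}

\begin{proof}
Let $D_0$ be obtained by inserting $d$ vertices in each arc of $D$. All vertices of $D_0$ have \emph{level} $0$. For $i=1,\dots,d$, obtain $D_i$ by inserting one vertex, of level $i$, in each arc of $D_{i-1}$. Adjacent vertices of $D_d$ have distinct levels. Moreover:
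\begin{itemize}
\item[$(*)$] every walk in the underlying graph of $D_d$ between two distinct vertices of level less than $i$ contains a vertex of level $i$.
\end{itemize}

Let $e$ be an arc of $D$, and let $z$ be the $i$th of the $d$ vertices first inserted in $e$. The \emph{$i$-window} of $e$ is the subpath of the subdivided arc $e$ in $D_d$ whose ends are the two neighbours of $z$ in $D_i$. Its ends have level $i$, and every level greater than $i$ occurs in it. The windows are pairwise disjoint and contain no vertex of $D$.

For $p\in V(D_d)$, let $\Lambda(p)$ be the set of all $i\in\{1,\dots,d\}$ such that $p$ has level $i$ or lies in an $i$-window. Thus $|\Lambda(p)|\le2$. Take $V(F)=\{1,\dots,N\}$. The vertices of $G$ are the pairs $(p,f)$, where $f:\Lambda(p)\to V(F)$ and the two values of $f$ are adjacent in $F$ whenever $|\Lambda(p)|=2$. We say that $(p,f)$ lies \emph{over} $p$, and give it the level of $p$. Over each vertex of $D$ lies a single vertex, which we call \emph{original}. There are two kinds of arcs.
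\begin{itemize}
\item A \emph{path arc} goes from $(p,f)$ to $(q,f')$ if $pq$ is an arc of $D_d$ and $f,f'$ agree on $\Lambda(p)\cap\Lambda(q)$.
\item A \emph{conflict arc} goes from $(p,f)$ to $(q,f')$ if $p$ and $q$ have the same level $i\ge1$ and $f(i)<f'(i)$. Here $p=q$ is allowed.
\end{itemize}
So $G$ is an oriented graph with $O(d2^dN^2)$ vertices.

If $\{a_1,\dots,a_d\}$ is a clique of $F$, choose over each $p$ the restriction of $i\mapsto a_i$ to $\Lambda(p)$. These vertices induce a copy of $D_d$. Conversely, let $H$ be an induced $D$-subdivision in $G$.

\begin{claim}\label{nodes}
Every node of $H$ is original, is an end of a conflict arc of $H$, or is adjacent to both ends of a conflict arc of $H$.
\end{claim}
\begin{proof}
Let $(p,f)$ be a node of neither of the first two kinds, say with two out-neighbours in $H$; the other case is symmetric. Both lie over the unique out-neighbour $q$ of $p$, and their maps agree on $\Lambda(p)\cap\Lambda(q)$. The only possible element of $\Lambda(q)\setminus\Lambda(p)$ is the level of $q$. So the maps differ there, and the two vertices are joined by a conflict arc.
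\end{proof}

\begin{claim}
$H$ has no conflict arc.
\end{claim}
\begin{proof}
Let $Y_j$ be the set of vertices of $H$ of level $j$, and call $j$ \emph{active} if $Y_j$ spans a conflict arc. In that case $Y_j$ induces a complete multipartite graph with at least two parts. Suppose that some level is active, and let $i$ be the largest one.

Call \emph{groups} the sets $Y_j$ with $1\le j<i$ and, for each $p$ of level $0$, the set of vertices of $H$ over $p$. Each component of $H-Y_i$ meets at most one group. Indeed, all internal vertices of a shortest path of $H-Y_i$ between distinct groups would have level greater than $i$. So this path would use only path arcs, and its projection to $D_d$ would contradict $(*)$. Hence, if $t$ is the number of active levels plus the number of original vertices of $H$, then $H-Y_i$ has at least $t-1$ components.

In cases (a) and (b), $H$ has no triangle, and each active level induces a subpath on at most three vertices. So $t\le3$ in case (a) and $t\le2$ in case (b). By Claim~\ref{nodes}, $H$ has at most $9$ or $6$ nodes respectively, a contradiction.

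In case (c), an active level has at most $2\Delta$ vertices, each with at most $\Delta-1$ neighbours in other levels. So $t\le2\Delta(\Delta-1)+1\le2\Delta^2$, and by Claim~\ref{nodes} each active level accounts for at most $2\Delta^2$ nodes. Thus $H$ has at most $4\Delta^4$ nodes, a contradiction.
\end{proof}

Therefore all nodes of $H$ are original. Take a shortest path $P$ of $H$ between two distinct original vertices. It has no node in its interior, so it is directed and lies over an entire subdivided arc $e$ of $D$. Since there is no conflict arc, all vertices of level $i\ge1$ on $P$ give the same value $a_i$ to $i$. By the definition of path arcs, so do all vertices of $P$ over the $i$-window of $e$. For every $j>i$ one of these has level $j$, so $a_ia_j\in E(F)$. Hence $\{a_1,\dots,a_d\}$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
A polynomial-time algorithm for $\Pi'_D$ would solve {\sc Clique} in time $(2^dN)^{O(1)}$. As {\sc Clique} is W[1]-complete~\cite{DF}, this gives $\mathrm{FPT}=\mathrm{W[1]}$.

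Given a graph on $m$ vertices, divide its vertex set into $d=\lceil\sqrt m\rceil$ parts of size at most $d$. Let the vertices of $F$ be the proper $3$-colourings of single parts. Join two of them if they concern distinct parts and their union is proper. Then $N\le d3^d$, and the cliques of size $d$ correspond to the $3$-colourings. This gives the bound $2^{O(\sqrt m)}$.
\end{proof}

\section{Covering pairs of induced directed paths}\label{sec:cover}

An oriented graph is \emph{$k$-tame} if each of its induced oriented paths has fewer than $k$ nodes. In this section $k\ge1$ is fixed, and $G$ is a $k$-tame oriented graph on $n\ge2$ vertices. Implicit constants depend only on $k$ and $\eps$.

A \emph{linkage} is an ordered pair $(P,Q)$ of anticomplete induced directed paths of $G$. Let $\PP_m$ be the set of linkages whose paths have at most $m$ vertices each. A \emph{box} is a pair $(A,B)$ of anticomplete sets of vertices. It \emph{covers} $(P,Q)$ if $V(P)\subseteq A$ and $V(Q)\subseteq B$. For a family $\F$ of linkages, $\cov(\F)$ is the least number of boxes needed to cover all its members. This function is monotone and subadditive. Also, $\cov(\F)>1$ if and only if the first path of some member touches the second path of another.

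The aim of this section is Theorem~\ref{cover}, which states that $\log\cov(\PP_n)\le n^{o(1)}$.

A family $\F$ is \emph{uniform} if all its first paths have the same order, origin and terminus, and likewise for its second paths. We then number the \emph{positions} $1,2,\dots$ along the first path and onwards along the second. An \emph{interval} is a non-empty set of consecutive positions on one of the two paths. For $S\in\F$, we write $S(t)$ for the vertex in position $t$, and $S[I]$ or $S[s,t]$ for the subpath on an interval. Finally, $\F[t\mapsto v]=\{S\in\F:S(t)=v\}$.

\subsection{Vertices that touch many intervals}

We need the disambiguation theorem of Alon, Hanneke, Holzman and Moran, whose short proof we recall. Let $\HH$ be a finite set, and for each $o$ in an index set $\Omega$ let $A_o,B_o$ be disjoint subsets of $\HH$. A set $X\subseteq\Omega$ is \emph{shattered} by $\HH'\subseteq\HH$ if, however we choose one of $A_o,B_o$ for each $o\in X$, some member of $\HH'$ lies in all the chosen sets.

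\begin{lemma}[\cite{AHHM}]\label{disamb}
If $|\Omega|\ge2$ and $\HH$ shatters no set of size $r$, then $\HH$ has a colouring with $2^{O(r\log^2|\Omega|)}$ colours such that, for every $o$, no colour class meets both $A_o$ and $B_o$.
\end{lemma}
\begin{proof}
Let $s(\HH')$ count the sets shattered by $\HH'$. We have $s(\HH'\cap A_o)+s(\HH'\cap B_o)\le s(\HH')$. Indeed, no set counted on the left contains $o$, and if $X$ is counted twice then $\HH'$ shatters $X\cup\{o\}$.

To colour $S\in\HH$, start with $\HH'=\HH$ and scan $\Omega$ in a fixed order. At $o$, consider whichever of $\HH'\cap A_o$ and $\HH'\cap B_o$ has the smaller value of $s$, taking the former in case of a tie. If it contains $S$, record $o$ and replace $\HH'$ by this set. Each record at least halves $s(\HH')$, so there are $O(r\log|\Omega|)$ records. The colour of $S$ is its set of records. Two members of the same colour go through the same sets $\HH'$, so they cannot lie one in $A_o$ and the other in $B_o$.
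\end{proof}

Put $C=6k+4$.

\begin{lemma}\label{spread}
Let $\F$ be a non-empty uniform family, and let $I_1,\dots,I_C$ be disjoint intervals of size at most $m$. Then $\F$ has a colouring with $2^{O(\log\cov(\PP_m)+\log^2n)}$ colours such that, whenever $S$ and $S'$ have the same colour, no vertex of $S'$ touches all of $S[I_1],\dots,S[I_C]$.
\end{lemma}
\begin{proof}
Sort the intervals, keep every second one, and rename these $I_1,\dots,I_{3k+2}$. For each $S\in\F$ the paths $S[I_a]$ are now pairwise anticomplete. Say that a position is \emph{near} $I_a$ if it is in $I_a$ or next to it on the same path. Each position is near at most two of the intervals.

First classify each $S$ by the origins of the paths $S[I_a]$ and, for all $a<b$, by a box covering $(S[I_a],S[I_b])$ in a fixed minimum cover of $\PP_m$. There are $(n\cov(\PP_m))^{O(1)}$ classes. Let $\HH$ be one of them. The sets $V_a=\bigcup_{S\in\HH}V(S[I_a])$ are pairwise anticomplete.

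For each vertex $g$ and position $t$, let $A_{g,t}=\HH[t\mapsto g]$, and let $B_{g,t}$ consist of those $S\in\HH$ for which $g$ touches every $S[I_a]$. A member of $B_{g,t}$ does not contain $g$, so the two sets are disjoint. By Lemma~\ref{disamb}, it suffices to show that $\HH$ shatters no set $X$ of $2(k+1)2^{3k+2}$ pairs $(g,t)$.

Suppose it does. One linkage contains all the vertices of $X$ in their given positions, so these vertices are distinct and induce a bipartite graph. For $(g,t)\in X$, choose $S_g\in B_{g,t}$ that contains all the other vertices of $X$ in their positions. Let $U_{g,a}$ be the initial subpath of $S_g[I_a]$ that ends at the first neighbour of $g$. The \emph{type} of $g$ records, for each $a$, the direction of the unique arc between $g$ and $U_{g,a}$.

There are pairwise non-adjacent vertices $g_0,\dots,g_k$ of $X$ with the same type. Their positions are near at most $2k+2$ intervals, so after renumbering they are near none of $I_1,\dots,I_k$. Hence $U_{g_i,a}$ is anticomplete to $g_j$ whenever $j\ne i$ and $a\le k$.

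For $1\le a\le k$, the paths $U_{g_{a-1},a}$ and $U_{g_a,a}$ have the same origin. So there is an induced oriented path $M_a$ from $g_{a-1}$ to $g_a$ with interior in their union. Its ends have the same type, so they are both sources or both sinks of $M_a$. Hence $M_a$ has a node. Since the interior of $M_a$ lies in $V_a$, the union of $M_1,\dots,M_k$ is an induced path with at least $k$ nodes, a contradiction.
\end{proof}

\subsection{Ears}

The next lemma finds a subpath of one linkage that is attached to another linkage by an arc of known direction. Away from this arc, only one of its vertices has neighbours in the other linkage.

\begin{lemma}\label{ear}
Let $\F$ be uniform with $\cov(\F)>n^2$. Possibly after exchanging the two paths in every member, there are subfamilies $\LL,\RR$ with $\cov(\LL),\cov(\RR)\ge\cov(\F)/n^4$, a vertex $g$, positions $\beta,\beta+1$ on the first path, a position $\tau\ge\beta+2$, and an interval $J$ on the second path, with the following properties. For all $L\in\LL$ and $R\in\RR$, the path $E=L[J]$ satisfies:
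\begin{itemize}
\item[(E1)] $E$ has origin $g$ and is disjoint from $R$;
\item[(E2)] the only arc between $E$ and $R[1,\beta]$ goes from the terminus of $E$ to $R(\beta)$;
\item[(E3)] $E-g$ has no neighbour in $R$ outside positions $\beta$ and $\beta+1$;
\item[(E4)] $\tau$ is the least position greater than $\beta+1$ in which $R$ has a neighbour of $g$.
\end{itemize}
\end{lemma}
\begin{proof}
Every non-empty uniform family $\HH$ has a \emph{core}: a non-empty subfamily $\HH^*$ such that each non-empty $\HH^*[t\mapsto v]$ has covering number at least $\cov(\HH)/n^2$. To find one, repeatedly delete a subfamily of this form that violates the bound. There are at most $n^2$ deletions, so by subadditivity something remains.

As $\cov(\F^*)>1$, there are $S,S'\in\F^*$, a position $i$ on the first path and a position $j$ on the second such that $S(i)$ touches $S'(j)$. Choose them with $i+j$ minimum. By uniformity, neither position is an end of its path. Also $S(i)\ne S'(j)$, since otherwise $S(i-1)$ would touch $S'(j)$. So the two vertices are joined by an arc $hb$. Exchanging the paths if necessary, assume that its head $b$ has position $\beta$ on the first path and its tail $h$ has position $\eta$ on the second.

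Let $\LL_1$ be a core of $\F^*[\eta\mapsto h]$ and $\RR_1$ a core of $\F^*[\beta\mapsto b]$. By minimality, for all $L\in\LL_1$ and $R\in\RR_1$:
\begin{itemize}
\item[$(\dagger)$] if $s\le\eta$ is on the second path, $t\le\beta$, and $L(s)$ touches $R(t)$, then $s=\eta$ and $t=\beta$.
\end{itemize}
Let $\gamma\le\eta$ be the largest position on the second path such that $L(\gamma)$ touches $R(t)$ for some $L\in\LL_1$, $R\in\RR_1$ and $t\notin\{\beta,\beta+1\}$. It exists because all second paths have the same origin. Let $g=L(\gamma)$ for such an $L$. Let $\tau\notin\{\beta,\beta+1\}$ be least such that $g$ touches $v=R(\tau)$ for some $R\in\RR_1$. By $(\dagger)$, $\tau\ge\beta+2$. Put
\[
J=[\gamma,\eta],\qquad \LL=\LL_1[\gamma\mapsto g],\qquad \RR=\RR_1[\tau\mapsto v].
\]
The bounds on the covering numbers follow from the definition of a core. Properties (E1)--(E4) follow from our choices once we know that $E$ is disjoint from $R$.

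So suppose that $L(s)=R(t)$ with $s\in J$. If $t\in\{\beta,\beta+1\}$, this vertex touches $b$, so it is $h$ by $(\dagger)$. This is impossible, because $h\ne b$ and $G$ has no $2$-cycle. Hence $t\notin\{\beta,\beta+1\}$. If $s<\eta$, then $L(s+1)$ touches $R(t)$, contrary to the choice of $\gamma$. If $s=\eta$, then $h$ is an in-neighbour of $b$ in $R$, so $t=\beta-1$, contrary to $(\dagger)$.
\end{proof}

\subsection{The covering theorem}

\begin{theorem}\label{cover}
For every $\eps\in(0,1)$ and all sufficiently large $n$, every $k$-tame oriented graph on $n$ vertices satisfies $\log\cov(\PP_n)<n^{2\eps}$.
\end{theorem}

The proof applies Lemma~\ref{ear} repeatedly to find one linkage with very many ears. Lemma~\ref{spread}, used for shorter paths, shows that few of these ears have widely scattered neighbours. This lets us select a bounded number of ears and chain them into an induced path with $k$ nodes.

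\begin{proof}
Suppose not, and let $m$ be the least positive integer with $\log\cov(\PP_m)\ge(nm)^\eps$. Put $\rho=(nm)^\eps$, so that $\rho\ge n^\eps$. By minimality,
\begin{equation}\label{minimal}
\log\cov(\PP_{\lfloor m/q\rfloor})\le\rho q^{-\eps}\qquad\text{for all real $q$ with }1<q\le m.
\end{equation}
By Ramsey's theorem, fix $K$ such that every $3$-colouring of the pairs of a $K$-set has a monochromatic subset of size $4k+2$. Define $q_0=1$ and $q_j=(q_{j-1}\lceil\log n\rceil^3)^{\lceil2/\eps\rceil}$ for $1\le j\le K$. Then $q_{j-1}$ divides $q_j$, we have $q_K=(\log n)^{O(1)}$, and
\begin{equation}\label{scales}
\sqrt{q_j}\ge q_j^{\eps/2}\ge q_{j-1}\log^3n.
\end{equation}

Fixing the orders and ends of both paths gives a uniform family $\F\subseteq\PP_m$ with $\cov(\F)\ge2^\rho/n^6$. We build a complete binary tree of depth
\[
d=\lfloor\log\cov(\F)/(4\log n)\rfloor=\Omega(\rho/\log n).
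\]
The root carries $\F$. At each internal vertex $e$, apply Lemma~\ref{ear} to its family, obtaining $g_e,\beta_e,\tau_e,J_e$. The left child carries $\LL$ and the right child carries $\RR$. Any exchange of the two paths is only a local naming convention at $e$. Identify each leaf with one member of its family.

An \emph{ear} of a leaf $S$ is an internal vertex at which the descent from the root to $S$ goes right. A \emph{witness} for an ear $e$ is a leaf below the left child of $e$. Thus (E1)--(E4) hold with $R=S$ and with $L$ any witness. Given a colouring of the leaves, an ear of $S$ is \emph{exceptional} if none of its witnesses has the colour of $S$. The \emph{footprint} of $e$ is $J_e\cup\{\beta_e,\tau_e\}$.

\begin{claim}\label{leaf}
Some leaf $S$ has at least $d/2$ ears and satisfies the following.
\begin{itemize}
\item[(i)] Each position lies in the footprints of $O(\log n)$ ears of $S$.
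\item[(ii)] For $1\le j\le K$ and any disjoint intervals $I_1,\dots,I_C$ of size at most $m/\sqrt{q_j}$, only $O(\rho/(q_{j-1}\log^3n))$ ears $e$ of $S$ are such that $g_e$ touches all of $S[I_1],\dots,S[I_C]$.
\item[(iii)] Let $X$ be a set of at most $K$ vertices and $U_1,\dots,U_{q_K}$ be intervals. Colour each leaf $L$ by $\{a:X\text{ touches }L[U_a]\}$. Then $O(q_K\log n)$ ears of $S$ are exceptional.
\end{itemize}
\end{claim}
\begin{proof}
Choose $S$ by a uniformly random descent. It has at least $d/2$ ears with probability at least $1/2$.

Consider a colouring with at most $2^c$ colours, and fix one colour. Mark the internal vertices that have no leaf of this colour below their left child. A descent ending in this colour goes right at every marked vertex it meets, and these vertices are its exceptional ears. So $S$ has this colour and at least $s$ exceptional ears with probability at most $2^{-s}$. Consequently, given a list of $\ell$ colourings, with probability at least $7/8$ each of them has at most $c+\log(8\ell)$ exceptional ears, where $2^c$ bounds its own number of colours. We apply this to three lists, so a suitable leaf exists.

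For (i), take one colouring for each position $t$: colour a leaf by its vertices in position $t$ and in the positions next to $t$. Every ear $e$ with $t$ in its footprint is exceptional. Indeed, let $L$ be a witness. If $t\in J_e$, then $L(t)\ne S(t)$ by (E1). If $t=\beta_e$, then $S(t)$ has a neighbour on the second path of $L$, so again $L(t)\ne S(t)$. If $t=\tau_e$ and $L(t)=S(t)$, then $g_e$ is next to position $t$ in $L$, while $g_e$ is not in $S$.

For (ii), take the colouring of Lemma~\ref{spread} for each of the $n^{O(1)}$ choices of $j$ and of the intervals. Every witness for $e$ contains $g_e$, so the ears counted in (ii) are exceptional. By~\eqref{minimal}, there are $O(\rho q_j^{-\eps/2}+\log^2n)$ of them. The bound follows from~\eqref{scales} and $\rho\ge n^\eps$.

For (iii), the list consists of $n^{O(q_K)}$ colourings with at most $2^{q_K}$ colours each.
\end{proof}

Fix this leaf $S$. Each footprint is a union of three intervals. If two footprints meet, then one contains the first position of one of the three intervals of the other. By (i), their intersection graph has average degree $O(\log n)$. Hence $S$ has a set $Z_0$ of
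\[
r=\Omega(\rho/\log^2n)
\]
ears with pairwise disjoint footprints. At the cost of a constant factor, we may assume that all their positions $\beta_e$ lie on the same path, which we now call the first, that all their positions $\tau_e$ lie on a common path, and that $q_K$ divides $r$.

\begin{claim}\label{random}
Let $1\le j\le K$, and let $e$ be uniformly distributed in a set $Z\subseteq Z_0$ with $|Z|\ge r/q_{j-1}$. Let $I$ be a random interval, independent of $e$, whose possible values are pairwise disjoint and have probability at most $q_{j-1}/q_j$ each. Then $g_e$ touches $S[I]$ with probability $o(1)$, uniformly in $Z$ and $I$.
\end{claim}
\begin{proof}
Call this probability $p$. There are at most $2m$ positions, so at most $2\sqrt{q_j}$ values of $I$ have size greater than $m/\sqrt{q_j}$. By~\eqref{scales}, with probability $1-o(1)$, independent copies $I_1,\dots,I_C$ of $I$ are distinct and all have size at most $m/\sqrt{q_j}$. For such intervals, Claim~\ref{leaf}(ii) shows that $g_e$ touches every $S[I_a]$ with probability $O(1/\log n)$. On the other hand, by convexity, the overall probability that $g_e$ touches every $S[I_a]$ is at least $p^C$. So $p=o(1)$.
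\end{proof}

For ears $e_1,e_2,\dots$ we abbreviate $g_{e_i},\beta_{e_i},\tau_{e_i},J_{e_i}$ to $g_i,\beta_i,\tau_i,J_i$.

\begin{claim}\label{select}
There are $e_1,\dots,e_K\in Z_0$ with witnesses $L_1,\dots,L_K$ such that
\begin{itemize}
\item[(a)] $\tau_1<\dots<\tau_K$;
\item[(b)] $g_i$ has no neighbour in $S[\tau_{i+1},\tau_K]$ for $1\le i<K$;
\item[(c)] the paths $E_i=L_i[J_i]$ are pairwise anticomplete.
\end{itemize}
\end{claim}
\begin{proof}
Sort $Z_0$ by $\tau_e$, and for each $j$ cut it into $q_j$ consecutive sets of equal size, the \emph{$j$-parts}. For a part $Z$, let $T(Z)$ be the smallest interval containing $\{\tau_e:e\in Z\}$. These intervals are disjoint for distinct $j$-parts.

Separately, sort $Z_0$ by the disjoint intervals $J_e$ and cut it into $q_K$ consecutive sets of equal size. For each set take the smallest interval containing its intervals $J_e$. This gives disjoint intervals $U_1,\dots,U_{q_K}$. Let $U(e)$ be the one containing $J_e$.

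For $j=1,\dots,K$ in turn, choose independently and uniformly an ear $e_j\in Z_{j-1}$ and a $j$-part $Z_j\subseteq Z_{j-1}$. Whatever the earlier choices, $\tau_j$ precedes $T(Z_j)$ with probability $(1-q_{j-1}/q_j)/2\ge1/3$. So this happens for all $j$ with probability at least $3^{-K}$. In contrast, each of the following boundedly many events has probability $o(1)$.
\begin{itemize}
\item \emph{$g_j$ touches $S[T(Z_j)]$.} Condition on $Z_{j-1}$ and apply Claim~\ref{random}.
\item \emph{$g_i$ touches $S[U(e_j)]$, where $i\ne j$.} Condition on $Z=Z_{\min(i,j)-1}$. Then $e_i$ and $e_j$ are independent and uniform in $Z$. As $|Z|\ge r/q_{K-1}$, each value of $U(e_j)$ has probability at most $q_{K-1}/q_K$. Apply Claim~\ref{random} with index $K$.
\item \emph{$e_j$ is exceptional for the colouring of Claim~\ref{leaf}(iii) with $X=\{g_i:i\ne j\}$.} Condition on all choices except $e_j$. The colouring is then fixed, and $e_j$ is uniform in $Z_{j-1}$. So the probability is $O(q_K^2\log n/r)=o(1)$.
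\end{itemize}
Fix an outcome in which each $\tau_j$ precedes $T(Z_j)$ and none of these events occurs. Since $e_{j+1},\dots,e_K\in Z_j$, we have (a) and (b).

Let $L_j$ be a witness for $e_j$ with the same colour as $S$ in the colouring of the third event. For $i\ne j$, the vertex $g_i$ does not touch $S[U(e_j)]$. Hence no such $g_i$ touches $L_j[U(e_j)]$, which contains $E_j$. Finally, of any two of our ears, one, say $e_i$, is an ancestor of the other, $e_j$. Then $L_j$ lies below the right child of $e_i$. By (E1) and (E3), $E_i-g_i$ is anticomplete to the second path of $L_j$, and so to $E_j$. This proves (c).
\end{proof}

The positions $\beta_i,\tau_i$ are all distinct. So each pair $i<j$ satisfies exactly one of
\[
\tau_i<\beta_j,\qquad \beta_i<\beta_j<\tau_i,\qquad \beta_j<\beta_i.
\]
Take $4k+2$ indices whose pairs all satisfy the same alternative. Discard the first, third, fifth and so on, and renumber the others $1,\dots,2k+1$. Properties (a)--(c) persist with $2k+1$ in place of $K$, and now $\tau_{i+1}\ge\tau_i+2$. Recall from (E2)--(E4) that every neighbour of $E_i$ in $S$ either has position $\beta_i$ or $\beta_i+1$, or has position at least $\tau_i$ and is adjacent in $E_i$ to $g_i$ only.

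\medskip\noindent
\emph{Case 1: the first alternative holds.} Then $\beta_1<\tau_1<\beta_2<\tau_2<\cdots$, all on the first path. Let $i\le2k$. The position $\tau_e$ of a discarded ear lies between $\tau_i$ and $\beta_{i+1}$, so by Claim~\ref{select}(b), $g_i$ is not adjacent to $S(\beta_{i+1})$. Let $c_i\ge\tau_i$ be the last position before $\beta_{i+1}$ in which $S$ has a neighbour of $g_i$, and put $M_i=S[c_i,\beta_{i+1}]$.

The paths $M_i$ are pairwise anticomplete, because $c_{i+1}\ge\tau_{i+1}\ge\beta_{i+1}+2$. Also $M_i$ is anticomplete to $E_l$ for $l<i$ by (b), and for $l>i+1$ by (E2). Its only arcs to $E_i\cup E_{i+1}$ are the one between $S(c_i)$ and $g_i$, and the one from the terminus of $E_{i+1}$ to $S(\beta_{i+1})$. Thus $E_1\cup M_1\cup E_2\cup\dots\cup E_{2k+1}$ induces a path in which each $S(\beta_{i+1})$ has in-degree $2$. This contradicts tameness.

\medskip\noindent
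\emph{Case 2: the second or third alternative holds.} Before discarding, the positions $\beta_e$ were monotone, and all preceded the position $\tau_e$ of the first ear. So now $\beta_1,\dots,\beta_{2k+1}$ is monotone with differences at least $2$, and $\beta_i\le\tau_1-2$ for all $i$.

For odd $i<2k$, let $c_i\ge\tau_i$ be the last position before $\tau_{i+1}$ in which $S$ has a neighbour of $g_i$, and put $M_i=S[c_i,\tau_{i+1}]$. For even $i\le2k$, let $M_i$ be the subpath of $S$ between positions $\beta_i$ and $\beta_{i+1}$. The paths $M_1,\dots,M_{2k}$ are pairwise anticomplete. By (b) and (E2)--(E4), $M_i$ is anticomplete to $E_l$ unless $l\in\{i,i+1\}$.

For odd $i$, the set $V(M_i)\cup\{g_i,g_{i+1}\}$ induces a path $N_i$ from $g_i$ to $g_{i+1}$, and $M_i$ has no other neighbour in $E_i\cup E_{i+1}$. For even $i$, let $N_i$ be an induced path from $g_i$ to $g_{i+1}$ in the connected subdigraph induced by $E_i\cup M_i\cup E_{i+1}$. In this subdigraph the vertex $S(\max(\beta_i,\beta_{i+1}))$ separates $g_i$ from $g_{i+1}$. It has exactly two neighbours there, and both are in-neighbours. So it is a node of $N_i$. The union of $N_1,\dots,N_{2k}$ is therefore an induced path with at least $k$ nodes, again a contradiction.
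\end{proof}

\section{A subexponential-time algorithm for antidirected paths}\label{sec:algo}

Theorem~\ref{cover} only asserts that small covers exist. We compute them by induction on the length of the paths.

Let $H$ be an oriented graph in which each vertex has a \emph{list} of vertices of $G$. An \emph{embedding} of $H$ is an isomorphism onto an induced subdigraph of $G$ that maps each vertex into its list. To \emph{test} $H$ is to decide whether it has an embedding.

\begin{lemma}\label{glue}
Fix $c$. Suppose that $X\subseteq V(H)$, $|X|\le c$, and $H-X$ is a disjoint union of at most $c$ directed paths of order at most $m$. Given a cover of $\PP_m$ by at most $M$ boxes, where $M\ge1$, testing $H$ reduces in time $(nM)^{O(1)}$ to that many tests of single directed paths of order at most $m$.
\end{lemma}
\begin{proof}
Try each embedding of the subdigraph induced by $X$. In every other list, keep only the vertices that are outside the image of $X$ and have exactly the required arcs to and from it. Next, try each way of assigning a box to every pair of paths of $H-X$, and restrict the lists on these two paths to the two sides of the box. Every embedding of $H$ survives in some trial. In each trial, arbitrary embeddings of the separate paths are pairwise anticomplete, so they combine to an embedding of $H$.
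\end{proof}

\begin{lemma}\label{compute}
Given an integer $d\ge0$ with $\cov(\PP_m)\le2^d$, one can compute a cover of $\PP_m$ in time $n^{O(d+1)}$, using an oracle that tests disjoint unions of two directed paths of order at most $m$.
\end{lemma}
\begin{proof}
Treat each choice of the orders of the two paths separately. For an assignment $W$ of lists, let $\F(W)$ be the family of linkages that respect it. The following procedure {\sc Cover}$(W,d)$ either fails or returns a cover of $\F(W)$.
\begin{enumerate}
\item Using the oracle, delete from each list the vertices that no member of $\F(W)$ uses in that position. Let $A$ and $B$ be the unions of the lists on the two paths. If they are anticomplete, return $(A,B)$ together with the boxes stored so far.
\item If $d=0$, fail. Otherwise choose touching vertices $u\in A$ and $v\in B$, and a list containing each on its own path. Let $W_u$ be obtained by reducing the first of these lists to $\{u\}$, and $W_v$ by reducing the second to $\{v\}$.
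\item Call {\sc Cover}$(W_u,d-1)$ and {\sc Cover}$(W_v,d-1)$. If both fail, fail. Otherwise store the boxes of one successful call, delete the corresponding vertex from its list, and go back to Step~1.
\end{enumerate}
We show by induction on $d$ that the procedure succeeds when $\cov(\F(W))\le2^d$. This is clear for $d=0$. No box covers both a member of $\F(W_u)$ and a member of $\F(W_v)$. Hence $\cov(\F(W_u))+\cov(\F(W_v))\le\cov(\F(W))$, and one of the two calls succeeds. Each pass deletes a list entry, so a call makes at most $2n^2$ direct recursive calls. Starting from full lists gives the result.
\end{proof}

\begin{theorem}\label{tame}
For every oriented graph $D$, every $k$ and every $\eps>0$, $\Pi'_D$ can be solved in time $2^{O(n^\eps)}$ on $k$-tame oriented graphs.
\end{theorem}
\begin{proof}
Inputs of bounded order are solved by brute force. For the others, Theorem~\ref{cover} gives $\cov(\PP_m)\le2^d$ for all $m$, where $d=\lceil n^{\eps/2}\rceil$. Put $m_s=2^s-1$. For $s=1,2,\dots$, we construct a test for unions of one or two directed paths of order at most $m_s$, and then use Lemma~\ref{compute} to compute and store a cover of $\PP_{m_s}$ by $n^{O(d)}$ boxes.

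For $s=1$ the test is trivial. Deleting a middle vertex from a path of order at most $m_{s+1}$ leaves at most two paths of order at most $m_s$. So Lemma~\ref{glue} gives the test for $s+1$, at a cost $n^{O(d)}$ times that of the test for $s$. After $O(\log n)$ stages we have $m_s\ge n$.

There are polynomially many subdivisions $H$ of $D$ of order at most $n$. Test each of them by Lemma~\ref{glue}, with $X=V(D)$. The total time is $n^{O(d\log n)}=2^{O(n^\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Order the vertices of $G$, and let $G_i$ be induced by the first $i$ of them. Suppose that $G_{i-1}$ has no induced $A_k$-subdivision. Every oriented path with at least $k+1$ blocks contains one, so the induced paths of $G_{i-1}$ have at most $k-1$ nodes. Deleting a vertex from a path destroys at most three nodes and leaves at most two paths. Hence the induced paths of $G_i$ have at most $2k+1$ nodes, that is, $G_i$ is $(2k+2)$-tame. We may therefore apply Theorem~\ref{tame} to $G_1,G_2,\dots,G_n$ in turn, stopping at the first positive answer.
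\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

By Theorem~\ref{upper}, no antidirected path gives an NP-complete problem unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$. Six lengths remain between the algorithms of~\cite{BHT} and Theorem~\ref{lower}.

\begin{problem}
For which $k\in\{5,\dots,10\}$ is $\Pi'_{A_k}$ polynomial-time solvable?
\end{problem}

The instances built in Section~\ref{sec:hard} only encode cliques of logarithmic size. So our lower bound is compatible with a quasi-polynomial algorithm, which we have not been able to find. By the argument of Section~\ref{sec:algo}, a positive answer to the next question would give one.

\begin{problem}
For fixed $k$, does every $k$-tame oriented graph satisfy $\log\cov(\PP_n)\le(\log n)^{O(1)}$?
\end{problem}

Theorem~\ref{lower} allows blocks of any length, but the proof of Theorem~\ref{cover} does not control the lengths of the blocks that it creates. Thus, for general oriented paths and cycles with many blocks, we rule out polynomial time without deciding NP-completeness. Corollary~\ref{main} suggests the following replacement for the original question.

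\begin{problem}
Is $\Pi'_D$ either NP-complete or in SUBEXP for every digraph $D$?
\end{problem}

Finally, Bang-Jensen, Havet and Maia~\cite{BHM} conjectured a polynomial versus NP-complete dichotomy for subdivisions that need not be induced. Our reduction depends on conflict arcs, which impose no constraint in that setting, so it does not apply to their conjecture.

\end{document}
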